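\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\krn}{{\rm ker}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Common Denominator for the Degree Modules of a $\G_a$-Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a locally nilpotent derivation of a domain over a field of characteristic zero, with kernel $A$ and local slice $r$. Freudenburg proved that, when $A$ is noetherian, the degree module $\krn D^{n+1}$ is obtained from $A+Ar+\cdots +Ar^n$ by finitely many rounds of division by $Dr$. We give a shorter proof, based on one application of the Leibniz rule. It shows that $n$ rounds always suffice and that no hypothesis on $A$ is needed. The bound $n$ is sharp. The same calculation gives the canonical factorization of the quotient morphism of an affine $\G_a$-variety with affine quotient, and exhibits each birational factor as an equivariant affine modification along $Dr$.
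\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $B$ be a commutative $k$-domain, and let $D$ be a nonzero locally nilpotent derivation of $B$ with kernel $A$. The degree modules of $D$ are the $A$-modules:
\[
\cF_n=\krn D^{n+1}\qquad (n\ge 0)
\]
In \cite{Freudenburg.19}, Freudenburg shows how to compute these modules, and uses them to factor the quotient morphism of the corresponding $\G_a$-action.

The computation rests on his main theorem (\cite{Freudenburg.19}, Thm.\,4.4). Choose $r\in B$ such that $f=Dr$ is a nonzero element of $A$. Given $n\ge 1$, start from any $A$-module $M_0$ lying between $A+Ar+\cdots+Ar^n$ and $\cF_n$, and set $M_{i+1}=\{h\in B\,\vert\, fh\in M_i\}$. The theorem says that the following four statements are equivalent, and that they are true when $A$ is noetherian.
\begin{enumerate}
\item There is an $s$ with $fB\cap M_s=fM_s$.
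\item There is an $s$ with $M_s=M_{s+1}$.
\item The sequence $(M_i)$ is eventually constant.
\item There is an $s$ with $M_s=\cF_n$.
\end{enumerate}
The factorization concerns the case where $A$ and $B$ are affine. The distinct members of the chain $k[\cF_0]\subset k[\cF_1]\subset\cdots$ then define affine $\G_a$-varieties and dominant equivariant morphisms
\[
{\rm Spec}(B)=X_m\to\cdots\to X_1\to X_0={\rm Spec}(A)
\]
of which all but the last are birational (\cite{Freudenburg.19}, Sect.\,6). This is the canonical factorization. Using two theorems of Kaliman and Zaidenberg \cite{Kaliman.Zaidenberg.99}, Freudenburg identifies its birational factors as equivariant affine modifications.

This note derives all of these results from the inclusion
\[
f\cF_n\subset\cF_{n-1}+r\cF_{n-1}
\]
of {\it Lemma\,\ref{key}}. The proof in \cite{Freudenburg.19} clears the denominator of each element of $\cF_n$ separately, by means of the structure theorem $B_f=A_f[r]$. It must then prove that $\cF_n$ is finitely generated in order to find a common denominator. The inclusion above shows directly that $f^n$ is a common denominator. Thus $M_n=\cF_n$, and (1)--(4) all hold with $s=n$. Neither the structure theorem, nor the degree function of $D$, nor any finiteness argument enters this proof.

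The shorter argument also gives more.
\begin{itemize}
\item[(a)] The noetherian hypothesis is unnecessary, and the number of steps is at most $n$ ({\it Thm.\,\ref{main}}). This bound is attained ({\it Example\,\ref{sharp}}).
\item[(b)] All the modifications in the canonical factorization can be taken along the one function $f$, with explicit centers ({\it Thm.\,\ref{factorization}}). The theorems of Kaliman and Zaidenberg are not needed.
\end{itemize}
The calculation behind {\it Lemma\,\ref{key}} is of a classical kind, and its antecedents are described in {\it Sect.\,\ref{related}}.
\medskip

\paragraph{\bf Preliminaries.} Rings are commutative, and a $k$-algebra is affine if it is finitely generated. Whenever varieties are mentioned, $k$ is taken to be algebraically closed. We write $R_f$ for $R[1/f]$. Results in \cite{Freudenburg.19} are numbered as in the arXiv version.


\section{Locally Nilpotent Derivations and Affine Modifications}

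A $k$-derivation $D$ of the $k$-domain $B$ is {\bf locally nilpotent} if every element of $B$ is killed by some power of $D$. When $B$ is affine, these derivations correspond to the $\G_a$-actions $\exp(tD)$ on ${\rm Spec}(B)$, and $\krn D$ is the ring of invariants \cite{Freudenburg.06}. An inclusion between $D$-stable affine subalgebras of $B$ therefore gives a dominant equivariant morphism of affine $\G_a$-varieties.

An element $r\in B$ is a {\bf local slice} if $Dr$ is a nonzero element of $\krn D$. Local slices exist when $D\ne 0$: if $Db\ne 0$ and $j$ is maximal with $D^jb\ne 0$, take $r=D^{j-1}b$.

Let $R$ be an affine $k$-domain, $J$ an ideal of $R$, and $f$ a nonzero element of $J$. Following \cite{Kaliman.Zaidenberg.99}, we call the subring $R[f^{-1}J]$ of $R_f$, and also the morphism ${\rm Spec}(R[f^{-1}J])\to{\rm Spec}(R)$, the {\bf affine modification along $f$ with center $J$}. The two rings become equal when $f$ is inverted, so this morphism is birational.


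\section{Degree Modules}

From now on, $D$ is a nonzero locally nilpotent derivation of the $k$-domain $B$, $A=\krn D$, $r$ is a local slice, and $f=Dr$. For $n\ge 0$, set:
\[
\cF_n=\krn D^{n+1}\quad{\rm and}\quad \cG_n=A+Ar+\cdots+Ar^n
\]
The $\cF_n$ are the {\bf degree modules} of $D$. They form an ascending chain with union $B$, and they are $A$-modules because $D$ is $A$-linear. We have $\cG_n\subset\cF_n$, since $\cG_0=\cF_0=A$ and $D\cG_n\subset\cG_{n-1}$ for $n\ge 1$.

\begin{lemma}\label{key}
For $n\ge 1$, $f\cF_n\subset\cF_{n-1}+r\cF_{n-1}$. Consequently, $f^n\cF_n\subset\cG_n$ for all $n\ge 0$.
\end{lemma}

\begin{proof}
Let $h\in\cF_n$. Since $D^2r=0$ and $D^{n+1}h=0$, the Leibniz rule gives:
\[
D^n(r\,Dh)=r\,D^{n+1}h+nf\,D^nh=D^n(nfh)
\]
So $nfh-r\,Dh$ lies in $\cF_{n-1}$, as does $Dh$. Dividing by $n$ gives the first inclusion. The second follows by induction, since $\cF_0=\cG_0$ and $\cG_{n-1}+r\cG_{n-1}=\cG_n$.
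\end{proof}

Now fix $n\ge 1$ and an $A$-module $M_0$ with $\cG_n\subset M_0\subset\cF_n$. Define:
\begin{equation}\label{step}
M_{i+1}=\{h\in B\,\vert\, fh\in M_i\}\qquad (i\ge 0)
\end{equation}
Thus $M_i=\{h\in B\,\vert\, f^ih\in M_0\}$, and $M_i\subset M_{i+1}$ because $f\in A$.

\begin{theorem}\label{main}
With no hypothesis on $A$, the following hold.
\begin{itemize}
\item[{\bf (a)}] $M_s=\cF_n$ for every $s\ge n$.
\item[{\bf (b)}] For each fixed $s\ge 0$, these conditions are equivalent:
\begin{enumerate}
\item $fB\cap M_s=fM_s$
\item $M_{s+1}=M_s$
\item $M_i=M_s$ for all $i\ge s$
\item $M_s=\cF_n$
\end{enumerate}
\end{itemize}
In particular, all four conditions are satisfied by $s=n$.
\end{theorem}

\begin{proof}
(a) If $h\in M_s$, then $f^sD^{n+1}h=D^{n+1}(f^sh)=0$, so $h\in\cF_n$. Conversely, for $s\ge n$, {\it Lemma\,\ref{key}} gives $f^s\cF_n\subset\cG_n\subset M_0$, so $\cF_n\subset M_s$.

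(b) By (\ref{step}), $fB\cap M_s=fM_{s+1}$, and cancelling $f$ gives (1)\,$\Leftrightarrow$\,(2). Each term of the chain is obtained from its predecessor by the same rule, which gives (2)\,$\Leftrightarrow$\,(3). Part (a) gives (3)\,$\Leftrightarrow$\,(4).
\end{proof}

This contains Thm.\,4.4 of \cite{Freudenburg.19}, as stated in the Introduction. Part (b) is the form in which that theorem is used to recognize $\cF_n$ in examples. Finite generation, which was an ingredient of the original proof, is now a consequence of the lemma.

\begin{corollary}\label{finite}
When $A$ is noetherian, every $\cF_n$ is a finitely generated $A$-module.
\end{corollary}

\begin{proof}
Multiplication by $f^n$ embeds $\cF_n$ in the finitely generated module $\cG_n$.
\end{proof}

The iteration in Freudenburg's algorithm can also be replaced by a single step. Define $\rho:A^{n+1}\to B$ by $\rho(a_0,\dots,a_n)=\sum_j a_jr^j$, and let $K=\rho^{-1}(f^nB)$. For $M_0=\cG_n$, the equality $\cF_n=M_n$ reads:
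\[
\cF_n=f^{-n}(\cG_n\cap f^nB)=f^{-n}\rho(K)
\]
So any set of generators of the $A$-module $K$ gives a set of generators of $\cF_n$.


\section{Degree Resolutions and Canonical Factorizations}

Set $B_n=k[\cF_n]$, so that $A=B_0\subset B_1\subset B_2\subset\cdots$. If $n\ge 2$, then $r\in B_{n-1}$, and {\it Lemma\,\ref{key}} shows that $f\cF_n\subset B_{n-1}$. Let $J_n$ be the ideal of $B_{n-1}$ generated by $f\cF_n$.

Suppose that $B$ is affine. Some $\cF_N$ then contains a set of generators of $B$, so $B_N=B$. Put $n_0=0$, and let $n_1<\cdots<n_m$ be the integers $n\ge 1$ for which $B_n\ne B_{n-1}$. Here $n_1=1$, since $r\in\cF_1\setminus A$. In the terminology of \cite{Freudenburg.19}, the chain
\[
A=B_{n_0}\subsetneq B_{n_1}\subsetneq\cdots\subsetneq B_{n_m}=B
\]
is the {\bf degree resolution} of $B$ over $A$. Its definition involves no choices, so it is uniquely determined by $D$. Set $X_i={\rm Spec}(B_{n_i})$. The inclusions give the {\bf canonical factorization}
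\[
X=X_m\xrightarrow{\pi_{m-1}}X_{m-1}\to\cdots\xrightarrow{\pi_1}X_1\xrightarrow{\pi_0}X_0=Y
\]
of the quotient morphism from $X={\rm Spec}(B)$ to $Y={\rm Spec}(A)$. (For the trivial action, excluded here, $X=Y$ and $m=0$.)

\begin{theorem}\label{factorization}
Assume that $A$ and $B$ are affine.
\begin{itemize}
\item[{\bf (a)}] Each $X_i$ is an affine $\G_a$-variety with ring of invariants $A$, and each $\pi_i$ is dominant and equivariant.
\item[{\bf (b)}] For $1\le i<m$, $\pi_i$ is the affine modification along $f$ with the $D$-stable center $J_{n_{i+1}}$. In particular, $\pi_i$ is birational.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By {\it Cor.\,\ref{finite}}, the domain $B_n=A[\cF_n]$ is finitely generated over $A$, hence over $k$. It is $D$-stable because $D\cF_n\subset\cF_n$, and the kernel of $D$ on $B_n$ is $A\cap B_n=A$.

(b) Let $n=n_{i+1}$, so that $n\ge 2$ and $B_{n_i}=B_{n-1}$. The set $f\cF_n$ contains $f$ and is $D$-stable, so the same is true of $J_n$. Finally:
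\[
B_{n-1}[f^{-1}J_n]=B_{n-1}[\cF_n]=B_n \qedhere
\]
\end{proof}


\section{Examples}

\begin{example}\label{sharp}{\rm
The bound in {\it Thm.\,\ref{main}(a)} cannot be lowered for any $n$. We use the derivation of \cite{Freudenburg.19}, Example 5.5, on the polynomial ring $B=k[x_1,x_2,y_1,y_2]$:
\[
D=x_1\partial_{y_1}+x_2\partial_{y_2}
\]
Take $r=y_1$, $f=x_1$ and $M_0=\cG_n$. The element $y_2^n$ belongs to $\cF_n$. If it belongs to $M_s$, then $x_1^sy_2^n\in\cG_n$, and applying $D^n$ gives:
\[
n!\,x_1^sx_2^n\in D^n\cG_n=x_1^nA
\]
Hence $s\ge n$. By {\it Thm.\,\ref{main}(b)}, all the inclusions $M_0\subset M_1\subset\cdots\subset M_n$ are strict.}
\end{example}

\begin{example}{\rm
Removing the noetherian hypothesis adds cases even for polynomial rings. Daigle and Freudenburg \cite{Daigle.Freudenburg.99} proved that the kernel $A$ of the derivation
\[
D=x^3\partial_y+y\,\partial_z+z\,\partial_u+x^2\partial_v
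\]
of $k[x,y,z,u,v]$ is not finitely generated over $k$. Since $D$ preserves the grading with weights $(1,3,3,3,2)$, the ring $A$ is positively graded with degree zero part $k$. It is therefore not noetherian. Nevertheless, {\it Thm.\,\ref{main}} applies with $r=v$ and $f=x^2$, and shows that $h\in\cF_n$ if and only if $x^{2n}h\in A+Av+\cdots+Av^n$.}
\end{example}


\section{Conclusion}

\subsection{Related Work}\label{related}
The chain $(M_i)$, the stopping criterion in {\it Thm.\,\ref{main}(b)}, the statement of {\it Cor.\,\ref{finite}} and the canonical factorization are due to Freudenburg \cite{Freudenburg.19}, who modeled his algorithm on the kernel algorithm of van den Essen \cite{Essen.93}. The formal equivalences (1)\,$\Leftrightarrow$\,(2)\,$\Leftrightarrow$\,(3), and the deduction of {\it Thm.\,\ref{factorization}(a)} from finite generation, are as in his paper. The filtration by the modules $\cF_n$, and subalgebras generated by them, were studied earlier by Alhajjar \cite{Alhajjar.15}.

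It is well known that every $h\in\cF_n$ is carried into $\cG_n$ by some nonzero element of $A$, as follows from $B_f=A_f[r]$ (\cite{Freudenburg.06}, Principle 11). Alhajjar uses this fact in \cite{Alhajjar.15}, Sect.\,2, referring to Makar-Limanov. It appears with an unspecified power of $f$ in the proofs of \cite{Freudenburg.19}, Lemma 4.3 and \cite{Dasgupta.Lahiri.23}, Lemma 3.1. The exponent $n$ can also be extracted from the Taylor expansion associated to the Dixmier map, on which \cite{Essen.93} is based. The expression $nfh-r\,Dh$ is, up to normalization, the first transvectant of $r$ and $h$ from classical invariant theory. For $n=1$ it is the familiar invariant $h\,Dr-r\,Dh$, used for instance in \cite{Freudenburg.19}, Sect.\,8.4.

We therefore claim no novelty for the identity behind {\it Lemma\,\ref{key}}. The contribution of this note is to show that this one identity replaces the structure theorem, the exhaustion lemma and the induction on exact sequences used in \cite{Freudenburg.19}, as well as the appeal to \cite{Kaliman.Zaidenberg.99}. We have not found the unconditional form of {\it Thm.\,\ref{main}} in the literature.

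\subsection{Remark}
As Freudenburg notes, the modules $\cF_n$, and with them the canonical factorization, depend only on the subring $A$. This standard fact (compare \cite{Freudenburg.06}, Principle 12) is not used above, but we include a proof for completeness.

Let $E$ be another locally nilpotent derivation of $B$ with kernel $A$, and set $g=Er$. The $A$-derivations $fE$ and $gD$ agree on $A[r]$, hence on $B$ by {\it Lemma\,\ref{key}}. If $w$ is a local slice of $E$, then $g\,Dw=f\,Ew$ is a nonzero element of $A$. Let $p$ and $q$ be maximal with $D^pg\ne 0$ and $D^q(Dw)\ne 0$. The Leibniz rule gives:
\[
D^{p+q}(g\,Dw)=\binom{p+q}{p}D^pg\cdot D^q(Dw)\ne 0
\]
So $p=q=0$, and $g$ is a nonzero element of $A$. It follows that $f^{n+1}E^{n+1}=g^{n+1}D^{n+1}$, and therefore $\krn E^{n+1}=\krn D^{n+1}$.


\end{document}
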